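# Pairwise Quotas and Single-peakedness: A Taxonomy of Minimally Rich Domains for Large Electorates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the preference domains on which a large electorate can vote without manipulation, assuming only that every alternative is the peak of some preference. First, every anonymous, unanimous and strategy-proof rule is governed by pairwise quotas, up to a margin of votes that does not grow with the electorate. Second, such rules exist for infinitely many numbers of voters if and only if the domain is single-peaked on a quota digraph, a decidable condition introduced here. Third, there is a dichotomy that does not assume anonymity. If the domain is single-peaked on an undirected quota graph, it admits anonymous rules without vetoes for every number of voters. Otherwise, every strategy-proof social choice function that gives each alternative a fixed positive probability has a voter whose Shapley–Shubik power is bounded away from zero. Neither connectedness of the domain nor the tops-only property is assumed.

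## 1 Introduction

Whether a society can vote without inviting manipulation depends on the preferences its members may hold. If all preferences are possible, every unanimous and strategy-proof social choice function is dictatorial (Gibbard, 1973; Satterthwaite, 1975). If preferences are single-peaked, the phantom voter rules of Moulin (1980) are strategy-proof and treat all voters alike. Most other domains known to support attractive rules are relatives of the single-peaked one. A long-standing informal conjecture holds that some form of single-peakedness is necessary (Barberà, 2011, Section 6.5.2; Barberà, Berga and Moreno, 2020, Section 4.5).

The existing converses need strong assumptions. Chatterji, Sanver and Sen (2013) derive semi-single-peakedness from an anonymous, tops-only rule with an even number of voters on a path-connected domain. Chatterji and Massó (2018) derive semilattice single-peakedness from an anonymous, tops-only rule under a richness condition that refers to the rule itself. Chatterji and Zeng (2023) classify the non-dictatorial domains satisfying path-connectedness, diversity and leaf symmetry according to their tops-only rules. Path-connectedness excludes the standard multidimensional domains, and the tops-only property excludes rules that read more of a ballot than its first line.

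This paper removes these assumptions. We require only *minimal richness*: each alternative is ranked first by some admissible preference. In exchange, we ask what is possible when voters are numerous.

### 1.1 Preference domains

The median rule on a line can be described without mentioning peaks. Hold a majority vote between every two neighbouring alternatives, and choose the alternative that loses no vote. Two facts make this work. First, such an alternative exists. Second, a voter has only one local peak among the alternatives that the other voters have not already eliminated.

We turn these two facts into a definition. The line is replaced by any graph, and the majority threshold by a quota on each edge. This gives *single-peakedness on a quota graph*. It covers single-peaked preferences on trees, separable preferences and Condorcet domains. Allowing one-way edges and the extreme quotas 0 and 1 gives *single-peakedness on a quota digraph*. This also covers semi-single-peaked preferences, on which the natural rule lets a single voter veto an alternative.

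### 1.2 An outline of the results

Theorem 1 describes all anonymous strategy-proof rules. To each ordered pair $(b,a)$ it attaches a quota. Alternative $a$ loses if more voters than the quota prefer $b$ to $a$, and it wins if it stays below all its quotas by a bounded margin. Thus Moulin's description by quotas holds on every minimally rich domain, outside a fraction $O(1/n)$ of the anonymous profiles of $n$ voters.

Theorem 2 shows that anonymous strategy-proof rules exist for infinitely many $n$ exactly when the domain is single-peaked on a quota digraph.

Theorem 3 refines this and drops anonymity. Voting power can be dispersed, without making some alternative negligible, exactly when the domain is single-peaked on a quota graph. Theorems 2 and 3 confirm the conjecture above for large electorates, in a precise form.

Proposition 1 shows that the familiar variants of single-peakedness would not have sufficed. It gives a domain with an anonymous strategy-proof rule exactly when $n$ is not divisible by three.

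Section 2 sets up the model and Section 3 defines the domains. Section 4 states the results, and Section 5 discusses related work. The proofs are in the Appendix.

## 2 Preliminaries

Let $A$ be a set of $m\ge3$ alternatives. A **domain** $\mathbb D$ is a set of $d$ linear orders on $A$, also called **types**. We write $\max^P B$ for the best element of $B\subseteq A$ under $P$. The **peak** of $P$ is $\max^P A$. The domain is **minimally rich** if every alternative is a peak. For each peak $a$ we fix a type $P^a$ with that peak. Let
$$\mathbb D_{ba}=\{P\in\mathbb D: b\,P\,a\}.$$

For $\nu\in\mathbb R_+^{\mathbb D}$ and $S\subseteq\mathbb D$, put $\nu(S)=\sum_{P\in S}\nu_P$, $|\nu|=\nu(\mathbb D)$ and $\nu(b,a)=\nu(\mathbb D_{ba})$. The vector $\nu|_S$ agrees with $\nu$ on $S$ and is zero elsewhere. The unit vector of type $P$ is $e_P$.

### 2.1 Social choice functions

A **social choice function** (SCF) is a map $f:\mathbb D^n\to A$. It is **strategy-proof** if no voter ever obtains an outcome she prefers by misreporting. It is a **rule** if it selects $a$ whenever all voters have peak $a$. It is **anonymous** if it depends only on the vector $\kappa\in\mathbb N^{\mathbb D}$ counting the voters of each type, and we then write $f(\kappa)$.

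Changing reports one at a time gives the following property of every strategy-proof SCF.

> **(M)** If some voters who report $Q$ change their reports, the outcome weakly falls in $Q$. If some voters switch to $Q$, it weakly rises in $Q$. In particular, an outcome $a$ is preserved when voters switch to types with peak $a$.

A rule is **$\varepsilon$-veto-free** if it selects $a$ whenever at least $(1-\varepsilon)n$ voters have peak $a$. It **respects majorities** if it does so whenever more than $n/2$ voters have peak $a$.

### 2.2 Distributions and power

A **distribution** is a vector $\nu\in\mathbb R_+^{\mathbb D}$ with $|\nu|\le1$. It is **complete** if $|\nu|=1$ and **partial** otherwise. Let $\Delta$ be the simplex of complete distributions.

Draw $\mu$ uniformly from $\Delta$, and then draw the voters' types independently from $\mu$. The **probability of $a$** under $f$ is the probability that $f$ selects $a$. A voter is **pivotal** if, given the other reports, the outcome is not constant in her own report. Her **power** is the probability that she is pivotal. With two alternatives and two types, this is the Shapley–Shubik index (Straffin, 1977).

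## 3 Preference Domains and Quota Rules

**Definition 1.** A **quota digraph** $\Gamma=(H,q)$ is a set $H$ of ordered pairs of distinct alternatives, with a quota $q(b,a)\in[0,1]$ for each $(b,a)\in H$. If $(b,a)\in H$, we call $b$ a **challenger** of $a$.

- A distribution $\nu$ **eliminates** $a$ if $\nu(b,a)>q(b,a)$ for some challenger $b$ of $a$. The alternatives not eliminated are the **survivors**, and form the set $O(\nu)$.
- A survivor $a$ is a **local peak** of $P$ in $O(\nu)$ if $P$ ranks $a$ above every challenger of $a$ in $O(\nu)$.
- A survivor $a$ of a complete distribution $\mu$ is **stable** if every challenger $b$ with $\mu(b,a)>0$ is eliminated by $\mu|_{\mathbb D_{ab}}$, that is, by the voters who prefer $a$ to $b$.

We call $\Gamma$ a **quota graph** if $H$ is symmetric, all quotas lie in $(0,1)$, and $q(a,b)+q(b,a)=1$ on $H$.

To disregard ties, fix a finite set $E\subset(0,1)$ and call $\nu$ **generic** if $\nu(S)\notin E$ for all $S\subseteq\mathbb D$.

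**Definition 2.** The domain $\mathbb D$ is **single-peaked on $\Gamma$** if, for some finite $E\subset(0,1)$:

- **(S1)** for every generic partial $\nu$, each $P\in\mathbb D$ has at most one local peak in $O(\nu)$;
- **(S2)** every generic complete $\mu$ has a stable alternative.

The stable alternative is then unique (Lemma 4), and the **quota rule** of $\Gamma$ selects it.

Enlarging $E$ is harmless, so we assume that it contains all quotas in $(0,1)$. On a quota graph, every survivor of a generic complete $\mu$ is then stable, because $\mu(b,a)<q(b,a)$ implies $\mu(a,b)>q(a,b)$. Condition (S2) then says that some alternative wins the votes against all its neighbours.

**Example 1.** Single-peaked preferences on a tree (Demange, 1982) are single-peaked on that tree with $q\equiv\frac12$. Survivor sets are subtrees, and the quota rule is the median. Separable preferences (Barberà, Sonnenschein and Zhou, 1991) are single-peaked on the cube with $q\equiv\frac12$, and survivor sets are subcubes. A Condorcet domain is single-peaked on the complete graph with $q\equiv\frac12$.

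**Example 2.** The cyclic domain $\{abc,bca,cab\}$ is single-peaked on the triangle with $q(b,a)=q(c,b)=q(a,c)=\frac13$. Indeed, at a generic complete distribution some type has weight above $\frac13$ while the next type in the cycle has weight below $\frac13$. The peak of the former survives.

**Example 3.** Take the semi-single-peaked preferences on a tree with threshold $\bar x$ (Chatterji, Sanver and Sen, 2013), and root the tree at $\bar x$. Let each alternative be challenged by its ancestors with quota 0 and by its children with quota 1. For $\nu\ne0$, the survivors are the common part of the paths from $\bar x$ to the peaks of the types present. Conditions (S1) and (S2) hold, and the quota rule is the projection rule.

## 4 Results

### 4.1 The structure of anonymous rules

Let $f$ be an anonymous rule and let $a$ be a peak. For $b\ne a$, define
$$k(b,a)=\max\{\kappa(b,a): f(\kappa)=a\}.$$
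By definition, $a$ loses whenever some count $\kappa(b,a)$ exceeds $k(b,a)$. For strategy-proof rules the converse holds up to a bounded margin.

**Theorem 1.** *There is a constant $C$, depending only on $m$, with the following property. Let $f$ be an anonymous strategy-proof rule on any domain, with any number of voters, and let $a$ be the peak of some type. If*
$$\kappa(b,a)\le\max\{k(b,a)-C,\ 0\}\qquad\text{for all }b\ne a,$$
*then $f(\kappa)=a$.*

The proof is in Appendix A.

**Corollary 1.** *Let $f$ be an anonymous strategy-proof rule on a minimally rich domain. Outside a fraction $O(1/n)$ of the count vectors, $f(\kappa)$ is the unique alternative $a$ such that $\kappa(b,a)\le k(b,a)$ for all $b\ne a$. The implied constant depends only on $m$.*

Indeed, an exception requires some $\kappa(b,a)$ to take one of $C$ given values. Each value is taken by $O(n^{d-2})$ of the $\Theta(n^{d-1})$ count vectors.

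### 4.2 A classification of domains that admit anonymous rules

**Theorem 2.** *For a minimally rich domain $\mathbb D$, the following are equivalent.*

1. *There is an anonymous strategy-proof rule for infinitely many $n$.*
2. *$\mathbb D$ is single-peaked on a quota digraph.*
3. *For some integer $M\ge1$, there is an anonymous strategy-proof rule for every $n$ coprime to $M$.*

*Moreover, every infinite sequence $(f_n)$ of such rules has a subsequence that converges to the quota rule of such a digraph. That is, if $\mu$ is generic, $\kappa_n/n\to\mu$ and $\operatorname{supp}\kappa_n=\operatorname{supp}\mu$, then $f_n(\kappa_n)$ is eventually the stable alternative at $\mu$.*

The proof is in Appendix B. The coprimality condition cannot be replaced by a parity condition.

**Proposition 1.** *There is a minimally rich domain on twelve alternatives that admits an anonymous strategy-proof rule if and only if $n$ is not divisible by three.*

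The proof is in Appendix D. This domain supports anonymous rules in arbitrarily large electorates. Yet it is not semilattice single-peaked, not a Condorcet domain, and not generalized single-peaked on a median space, since each of these would give a rule for three voters.

### 4.3 A refinement: domains on which power can be dispersed

**Theorem 3.** *For a minimally rich domain $\mathbb D$, the following are equivalent.*

1. *$\mathbb D$ is single-peaked on a quota graph.*
2. *For some $\varepsilon>0$, there is an anonymous, $\varepsilon$-veto-free, strategy-proof rule for every $n$.*
3. *For some $\varepsilon>0$, there is a sequence of strategy-proof SCFs under which every alternative has probability at least $\varepsilon$ and the largest power of a voter tends to zero.*

Statement 3 assumes neither anonymity nor unanimity. The theorem is therefore a dichotomy. On a domain that is single-peaked on a quota graph, every voter's power can be made $O(1/n)$ with no alternative negligible. On any other minimally rich domain, for each $\varepsilon>0$ there is a $\delta>0$ such that every strategy-proof SCF, however many voters it has, either gives some alternative probability below $\varepsilon$ or gives some voter power at least $\delta$.

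**Corollary 2.** *A minimally rich domain admits anonymous strategy-proof rules that respect majorities for infinitely many $n$ if and only if it does so for every $n$, and if and only if it is single-peaked on a quota graph with $q\equiv\frac12$.*

**Corollary 3.** *Given a minimally rich domain, it is decidable whether the conditions of Theorem 2, of Theorem 3 and of Corollary 2 hold.*

These three results are proved in Appendix C. They give the following nested classes.

| Anonymous strategy-proof rules in large electorates | The domain is single-peaked on | Example outside the preceding class |
|---|---|---|
| can respect majorities | a quota graph with $q\equiv\frac12$ | |
| can be veto-free | a quota graph | Example 2 |
| exist for infinitely many $n$ | a quota digraph | Proposition 1 |

The last paragraph of Appendix D shows that the domain of Example 2 has no three-voter strategy-proof rule that respects majorities. The universal domain lies outside all three classes.

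## 5 Literature Review and Final Remarks

### 5.1 A review of the literature

One line of work fixes a domain and finds its rules. Quotas describe the anonymous rules on single-peaked domains (Moulin, 1980), on separable domains (Barberà, Sonnenschein and Zhou, 1991) and on their multidimensional extensions (Barberà, Gul and Stacchetti, 1993; Barberà, Massó and Neme, 1997). Nehring and Puppe (2007) unify these results through generalized single-peakedness. Nehring and Puppe (2010) determine which generalized single-peaked domains admit anonymous rules. Condition (S2) plays the role of the intersection property in this literature. Bonifacio and Massó (2020) treat the semilattice single-peaked domain. Farace (2026) extends the decomposition of Gibbard (1977) to domains that contain a shortest path of adjacent swaps between any two of their rankings. These results are exact but assume a geometry. Theorem 1 assumes none, at the price of a bounded margin.

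A second line starts from a rule and derives the domain. It includes the three converses cited in the Introduction, and the characterization of single-peakedness on a given tree by Bhattacharya and Pramanik (2026). The question we answer is the one pursued by Chatterji and Zeng (2023). Their results also cover two voters and rules with local dictators, so they are not special cases of ours.

We use option sets in the manner of Barberà and Peleg (1990). Lemma 1 resembles the exchange axiom for polymatroids. The link between small Shapley–Shubik power and sharp thresholds is due to Kalai (2004) for two alternatives. Kalai and Mossel (2015) prove sharp thresholds for symmetric monotone functions with more values. Lemma 8 follows their approach and rests on the influence theorems of Kahn, Kalai and Linial (1988) and Friedgut (1998). The requirement that no alternative be negligible comes from quantitative Gibbard–Satterthwaite theorems such as that of Friedgut, Kalai, Keller and Nisan (2011).

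### 5.2 Final remarks

The results concern large electorates. The constant $C$ we obtain is large, and Theorem 1 does not describe a rule within $C$ votes of a quota. We do not classify the domains whose anonymous rules exist for only finitely many $n$. Finally, Definition 2 restricts the domain as a whole rather than one preference at a time, as the definition of a Condorcet domain does.

## Appendix

### A Proof of Theorem 1

Let $T$ be the set of types whose peak is not $a$. For $\beta\in\mathbb N^T$ with $|\beta|\le n$, let $f[\beta]$ be the outcome when the other $n-|\beta|$ voters report $P^a$. Put
$$L=\{\beta\in\mathbb N^T:|\beta|\le n,\ f[\beta]=a\},\qquad t(S)=\max_{\beta\in L}\beta(S)\quad(S\subseteq T).$$
By unanimity, $0\in L$. By (M), $L$ is closed under lowering coordinates, and $f(\kappa)=a$ if and only if $\kappa|_T\in L$. Hence $k(b,a)=t(\mathbb D_{ba})$. The function $t$ is monotone and subadditive. Call $t(S)-\beta(S)$ the **slack** of $S$ at $\beta$.

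**Lemma 1.** *Let $P\neq Q$ be in $T$ and let $\alpha\in\mathbb N^T$. Suppose that $L$ contains $\alpha+e_P$, and also the vector obtained from $\alpha+e_Q$ by setting its $P$-coordinate to zero. Then $\alpha+e_Q\in L$.*

*Proof.* Start at $\alpha+e_P$. Let one voter switch from $P$ to $Q$, and then let all remaining voters of type $P$ switch to $P^a$. By (M), the outcome weakly falls in $P$ at both steps. It equals $a$ at the start and at the end, so it equals $a$ in between. ∎

**Lemma 2.** *There is an integer $\ell\ge1$, depending only on $d$, such that $\beta\in L$ whenever every nonempty subset of $\operatorname{supp}\beta$ has slack at least $\ell$ at $\beta$.*

*Proof.* Let $\ell_0=0$, $u_s=\ell_{s-1}+2s$ and $\ell_s=su_s$. We show by induction on $s$ that slack $\ell_s$ suffices when the support has at most $s$ elements. Then $\ell=\ell_d$ works. The case $s=0$ is clear.

Let $S=\operatorname{supp}\beta$ have $s$ elements. Choose a vector in $L$ supported in $S$ with total $t(S)$, and lower each coordinate by $u_s$, stopping at zero. The total is still at least $t(S)-\ell_s\ge|\beta|$. Lower it further to get $\gamma\in L$ with $|\gamma|=|\beta|$.

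Every nonempty $R\subseteq S$ has slack at least $u_s$ at $\gamma$. If $\gamma(R)>0$, this is because some coordinate in $R$ was lowered by at least $u_s$. Otherwise the slack is $t(R)\ge\ell_s\ge u_s$. So these sets have slack at least $u_s$ on the whole segment from $\gamma$ to $\beta$.

Subdivide the segment so that consecutive points differ by at most 1 in each coordinate. Round each point to an integer vector with the same total, taking each coordinate to its floor or ceiling. Join consecutive rounded points by transfers of one unit, with each coordinate moving monotonically. This gives a path of single transfers from $\gamma$ to $\beta$. Each of its points exceeds some point of the segment by at most 2 in each coordinate. Along the path, therefore, all nonempty subsets of $S$ have slack at least $u_s-2s=\ell_{s-1}$.

Consider a step from $\alpha+e_P$ to $\alpha+e_Q$. By induction, $\alpha+e_Q$ with its $P$-coordinate set to zero is in $L$. By Lemma 1, the step preserves membership in $L$. Hence $\beta\in L$. ∎

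A **circuit** is a coordinatewise minimal vector $\gamma\notin L$ with $|\gamma|\le n$. At a circuit, every slack is at least $-1$.

**Lemma 3.** *Let $\gamma$ be a circuit and $b=f[\gamma]$. Then $\operatorname{supp}\gamma\subseteq\mathbb D_{ba}$. If $P\in\operatorname{supp}\gamma$, $Q\in\mathbb D_{ba}\setminus\{P\}$ and $1\le j\le\gamma_P$, then $\gamma-je_P+je_Q\notin L$.*

*Proof.* A voter of type $P\in\operatorname{supp}\gamma$ can obtain $a$ by reporting $P^a$, so $b\,P\,a$.

Write $\gamma^j=\gamma-je_P+je_Q$. If $\gamma^1\in L$, a voter of type $Q$ gains by reporting $P$. So $\gamma^1\notin L$. For $j\ge2$, the vector $\gamma^{j-1}$ with its $Q$-coordinate set to zero lies below $\gamma-e_P\in L$. By Lemma 1 with $P$ and $Q$ interchanged, $\gamma^j\in L$ would imply $\gamma^{j-1}\in L$. ∎

Now set
$$g=2\ell+1,\quad B=4^d(2gd+1),\quad J=2dB+\ell+1,\quad K=d(2B+J)+\ell,\quad C=(d+1)K.$$
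These numbers increase with $d\le m!$, so $C$ is bounded in terms of $m$.

Suppose $f(\kappa)\ne a$, and take a circuit $\beta\le\kappa|_T$. It suffices to find $b$ with
$$\beta(b,a)>\max\{k(b,a)-C,\ 0\}.\tag{1}$$

**Case 1: $|\beta|>n-K$.** Take $b=f[\beta]$. Then $\beta(b,a)=|\beta|$ by Lemma 3, and (1) holds because $k(b,a)\le n$.

**Case 2: $|\beta|\le n-K$, and $r=t(\{P\})<K$ for some $P\in\operatorname{supp}\beta$.** Then $(r+1)e_P$ is a circuit. Let $b$ be its outcome. By Lemma 3, $P\in\mathbb D_{ba}$, and $t(\{Q\})\le r$ for all $Q\in\mathbb D_{ba}$. Thus $k(b,a)\le dr<C$ and $\beta(b,a)\ge1$.

**Case 3: $|\beta|\le n-K$, and $\operatorname{supp}\beta\subseteq T_1=\{P\in T:t(\{P\})\ge K\}$.** We find a circuit near $\beta$ at which only one set has small slack. In this case all vectors are supported in $T_1$, the sets $S,R$ are nonempty subsets of $T_1$, and $\mathbf 1$ is the indicator of $T_1$.

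Put $h_S(p)=(t(S)-p(S))/|S|$. For $S\ne R$, the affine function $h_S-h_R$ has a coefficient of absolute value at least $1/d$. On each line in that coordinate direction, at most $2gd+1$ lattice points satisfy $|h_S-h_R|\le g$. There are fewer than $4^d$ pairs $S\neq R$. So there is a point
$$p\in(\beta-J\mathbf 1)^++\{B,\dots,2B-1\}^{T_1}$$
with $|h_S(p)-h_R(p)|>g$ for all $S\ne R$. These differences are unchanged when a multiple of $\mathbf 1$ is added to $p$.

Every $S$ has slack at least $\ell$ at $p$. If $(\beta-J\mathbf 1)^+(S)>0$, then $p(S)\le t(S)+1-J+2dB=t(S)-\ell$. Otherwise $p(S)\le2dB\le K-\ell\le t(S)-\ell$. So $p\in L$ by Lemma 2. On the other hand, $p+J\mathbf 1\ge\beta$ is not in $L$.

Let $p'$ be the first of $p+\mathbf 1,\dots,p+J\mathbf 1$ outside $L$. Then
$$h_R(p')\ge-1\quad\text{and}\quad p'(R)\le\beta(R)+K-\ell\qquad\text{for all }R.$$
In particular $|p'|\le n$. Take a circuit $\gamma\le p'$ and let $b=f[\gamma]$. By Lemma 2, some $S\subseteq\operatorname{supp}\gamma$ has $\gamma(S)>t(S)-\ell$. Thus $h_S(p')\in[-1,\ell)$. By the choice of $p$, every $R\ne S$ has $h_R(p')>g-1$. It therefore has slack at least $g$ at $p'$, and so at $\gamma$.

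Fix $P\in S$. We have $p'_P-\gamma_P\le p'(S)-\gamma(S)<d+\ell$, so $\gamma_P>B-d-\ell\ge\ell+1$. Let $Q\in T_1\setminus S$. At $\gamma-(\ell+1)e_P+(\ell+1)e_Q$, the set $S$ has slack at least $-1+(\ell+1)=\ell$, and every other set has slack at least $g-(\ell+1)=\ell$. This vector is in $L$ by Lemma 2, so $Q\notin\mathbb D_{ba}$ by Lemma 3. Hence
$$S\subseteq\mathbb D_{ba}\subseteq S\cup(T\setminus T_1),\qquad\text{and so}\qquad k(b,a)\le t(S)+dK.$$
Finally, $K\le t(S)<\gamma(S)+\ell\le\beta(S)+K$. This gives $\beta(S)>0$ and $k(b,a)<\beta(S)+C$, which proves (1). ∎

### B Proof of Theorem 2

The implication 3 ⇒ 1 is trivial.

#### B.1 Statement 2 implies statement 3

**Lemma 4.** *Let $\mathbb D$ be single-peaked on $\Gamma$, let $\nu$ be generic and partial, and let $P\in\mathbb D$. If $a$ is stable at $\mu=\nu+(1-|\nu|)e_P$, then $a=\max^PO(\nu)$.*

*Proof.* We have $a\in O(\mu)\subseteq O(\nu)$. Let $b$ be a challenger of $a$ with $b\,P\,a$. Then $\mu(b,a)>0$, so $b$ is eliminated by $\mu|_{\mathbb D_{ab}}\le\nu$. Thus $a$ is a local peak of $P$ in $O(\nu)$. So is $\max^PO(\nu)$, and (S1) applies. ∎

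Taking $\nu=\mu-se_P$, with $P\in\operatorname{supp}\mu$ and $s>0$ small, shows that the stable alternative at a generic complete $\mu$ is unique.

Fix $n$, a type $P^*$ and $\eta\in[0,1)$. For $\kappa\in\mathbb N^{\mathbb D}$ with $|\kappa|\le n$, put
$$\nu_\kappa=\eta e_{P^*}+(1-\eta)\kappa/n.\tag{2}$$
Suppose all these distributions are generic. For $|\kappa|=n$, let $f(\kappa)$ be the stable alternative at $\nu_\kappa$. A truthful voter of type $P$ obtains $\max^PO(\nu_{\kappa-e_P})$, and any other report yields an element of the same set. So $f$ is anonymous and strategy-proof.

Now take $\eta=0$, and let $M$ be the product of the denominators of the rational elements of $E$. If $n$ is coprime to $M$, every $\nu_\kappa$ is generic. A common peak of all voters is stable, so $f$ is a rule.

#### B.2 The limit of a sequence of rules

Let $f_n$ be anonymous strategy-proof rules for infinitely many $n$, with quotas $k_n$. Pass to a subsequence along which $k_n(b,a)/n\to q^*(b,a)$ for every pair. Let $E$ consist of the numbers $q^*(b,a)$ and $1-q^*(b,a)$ that lie in $(0,1)$. Put
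$$O^*(\nu)=\{a:\nu(b,a)\le q^*(b,a)\text{ for all }b\ne a\}.$$
In B.2 and B.3, "survives" refers to $O^*$. Each alternative survives on a closed convex set of distributions. Since $E$ is symmetric about $\frac12$, the distribution $\nu+(1-|\nu|)e_P$ is generic whenever $\nu$ is.

**Lemma 5.** *There is a map $F$ from generic complete distributions to $A$ such that:*

- *(i) $f_n(\kappa_n)=F(\mu)$ eventually, whenever $\kappa_n/n\to\mu$ and $\operatorname{supp}\kappa_n=\operatorname{supp}\mu$;*
- *(ii) $F(\nu+(1-|\nu|)e_P)=\max^PO^*(\nu)$ for every generic partial $\nu$ and every type $P$;*
- *(iii) $F(\mu)=\max^PO^*(\mu)$ for every $P\in\operatorname{supp}\mu$.*

*Proof.* Let $\mu=\nu+(1-|\nu|)e_P$ with $\nu$ generic and partial, and let $\kappa_n$ be as in (i). For large $n$, write $\kappa_n=\alpha_n+(n-|\alpha_n|)e_P$, where $\alpha_n/n\to\nu$ and $\operatorname{supp}\alpha_n=\operatorname{supp}\nu$.

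Fix the reports in $\alpha_n$. By (M), the other voters can obtain $a$ if and only if they obtain it by all reporting $P^a$. Again by (M), $f_n(\kappa_n)$ is the $P$-best alternative they can obtain.

If $a\notin O^*(\nu)$, then eventually $\alpha_n(b,a)>k_n(b,a)$ for some $b$, and $a$ cannot be obtained. If $a\in O^*(\nu)$, then for each $b$ either $\nu(b,a)=0$ or, by genericity, $\nu(b,a)<q^*(b,a)$. By Theorem 1, $a$ can then be obtained for large $n$. Hence $f_n(\kappa_n)=\max^PO^*(\nu)$ eventually.

Every generic complete $\mu$ has this form, with any $P\in\operatorname{supp}\mu$ and $\nu=\mu-se_P$ for small $s>0$. For this $\nu$ we have $O^*(\nu)=O^*(\mu)$. All three claims follow. ∎

By (iii), $F(\mu)=a$ whenever $a$ survives $\mu$ and $P^a\in\operatorname{supp}\mu$.

Let $T_a$ be the set of types $P$ such that $q^*(c,a)>0$ whenever $c\,P\,a$. These are the types that do not veto $a$. If $a$ survives $\nu$, then $\operatorname{supp}\nu\subseteq T_a$. We record three facts.

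**(F1)** *Let $\mu$ be generic and complete, and let $\mu'\in\Delta$ be sufficiently close to $\mu$. Then $\mu'$ is generic and $O^*(\mu')\subseteq O^*(\mu)$. A survivor $a$ of $\mu$ survives $\mu'$ if and only if $\operatorname{supp}\mu'\subseteq T_a$.*

Indeed, comparisons with quotas in $(0,1)$ are strict at $\mu$, and quotas equal to 1 eliminate nothing.

**(F2)** *For fixed $a$, the number $q^*(b,a)$ depends only on $\mathbb D_{ba}\cap T_a$. It is zero if this set is empty.*

Indeed, at profiles where $f_n$ selects $a$, only $o(n)$ voters have types outside $T_a$.

For $R\subseteq\mathbb D$, let $\Delta_R$ be the set of complete distributions with support exactly $R$. A **wall** of $\Delta_R$ is a set $\{\mu\in\Delta_R:\mu(S)=\tau\}$ with $\emptyset\ne S\subsetneq R$ and $\tau\in E$. The only other pair defining the same wall is $(R\setminus S,1-\tau)$. The maps $O^*$ and $F$ are locally constant off the walls. After a small perturbation of its endpoints, a segment in $\Delta_R$ crosses walls one at a time.

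**(F3)** *Let $w\in\Delta_R$ lie on exactly one wall, $\mu(S)=\tau$. Suppose that near $w$ in $\Delta_R$, we have $F=a$ where $\mu(S)<\tau$ and $F=b\ne a$ where $\mu(S)>\tau$. Then $\mathbb D_{ba}\cap R=S$.*

To see this, take $P\in S$ and $Q\in R\setminus S$. For small $s>0$, the distribution $\nu=w-se_P-se_Q$ is generic. Lemma 5(ii) gives $b=\max^PO^*(\nu)$ and $a=\max^QO^*(\nu)$. So $b\,P\,a$ and $a\,Q\,b$.

#### B.3 Statement 1 implies statement 2

Let $H$ consist of the pairs $(b,a)$ with the following property: whenever $F(\tilde\mu)=a$ and $\tilde\mu(b,a)>0$, we have $b\notin O^*(\tilde\mu|_{\mathbb D_{ab}})$.

**Lemma 6.** *Let $\nu$ be generic and partial, and let $a\in O^*(\nu)$. Let $\mu\ge\nu$ be generic and complete, with $F(\mu)\ne a$. Then there is $b\in O^*(\nu)$ with $(b,a)\in H$ such that $\mu(b,a)>q^*(b,a)$ or $\mu(b,a)=1$. If all the $q^*$ are positive, $b$ can be chosen with $q^*(b,a)+q^*(a,b)=1$.*

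*Proof.* Put $\mu^\circ=\nu+(1-|\nu|)e_{P^a}$, so that $F(\mu^\circ)=a$. Throughout, $s>0$ is small.

**Case A: some $P\in\operatorname{supp}\mu$ is not in $T_a$.** Let $\nu^\circ=\mu^\circ-se_{P^a}$. For $Q\in T_a$, (F1) shows that $a$ survives $\nu^\circ+se_Q$, so $F$ equals $a$ there. By Lemma 5(ii), $a=\max^QO^*(\nu^\circ)$.

In contrast, $a$ does not survive $\nu^\circ+se_P$. So $b=\max^PO^*(\nu^\circ)$ differs from $a$. Thus $b\in O^*(\nu)$, $b\,P\,a$ and $\mathbb D_{ba}\cap T_a=\emptyset$. By (F2), $q^*(b,a)=0<\mu(b,a)$. The pair $(b,a)$ is in $H$ vacuously.

**Case B: $\operatorname{supp}\mu\subseteq T_a$ and $a\notin O^*(\mu)$.** Perturb $\mu^\circ$ and $\mu$ into $\Delta_{T_a}$, keeping both above $\nu$, so that the segment between them crosses walls one at a time. By (F1), $a$ survives at the first endpoint but not at the second. Let $w$ be the last point at which $a$ survives. It lies on a wall defined by $S=\mathbb D_{ca}\cap T_a$ and $\tau=q^*(c,a)$, for some $c$.

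Just before $w$ we have $F=a$. Just after $w$ we have $F=b$ for some $b\ne a$, and $b\in O^*(\nu)$. By (F3), $\mathbb D_{ba}\cap T_a=S$. By (F2), $q^*(b,a)=\tau$. The second endpoint gives $S$ weight above $\tau$. Since $\mu$ is generic and the perturbation is small, $\mu(b,a)>\tau$.

Just before $w$, the alternative $b$ does not survive. This follows from Lemma 5(iii), since the types in $S$ prefer $b$ to $a$. It does survive just after $w$. So one of its constraints defines the same wall: for some $c'$,
$$\mathbb D_{c'b}\cap T_a=T_a\setminus S,\qquad q^*(c',b)=1-\tau.\tag{3}$$
Suppose $F(\tilde\mu)=a$. Then $\operatorname{supp}\tilde\mu\subseteq T_a$ and $\tilde\mu(S)<\tau$. So $\tilde\mu|_{\mathbb D_{ab}}$ gives $T_a\setminus S$ weight above $1-\tau$, and by (3) it eliminates $b$. Hence $(b,a)\in H$.

**Case C: $a\in O^*(\mu)$.** Consider the generic complete $\mu'\ge\nu$ such that $\operatorname{supp}\mu'\supseteq\operatorname{supp}\mu$, $a\in O^*(\mu')$ and $F(\mu')\ne a$. Choose one with maximal support $R\subseteq T_a$, and let $b=F(\mu')\in O^*(\nu)$. By Lemma 5(iii), $R\subseteq\mathbb D_{ba}$. Hence $\mu(b,a)=1$. To show that $(b,a)\in H$, we prove two claims.

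*Claim 1. Every $Q\in T_a\setminus R$ satisfies $a\,Q\,b$ and $Q\notin T_b$.*

Choose $P$ with $\mu'_P>\nu_P$, and let $\mu''=\mu'-se_P+se_Q$. By (F1), $a$ survives $\mu''$. By maximality of $R$, $F(\mu'')=a$. Since $b$ survives $\mu'-se_P$, Lemma 5(ii) gives $a\,Q\,b$. Since $b\,P\,a$, Lemma 5(iii) shows that $b$ does not survive $\mu''$. As $R\subseteq T_b$, (F1) gives $Q\notin T_b$.

*Claim 2. If $F(\tilde\mu)=a$, then $\operatorname{supp}\tilde\mu\not\subseteq R$.*

Otherwise, perturb $\tilde\mu$ into $\Delta_R$. By (F1) and Lemma 5(iii), $F$ still equals $a$. Join this point to $\mu'$, perturbing so that walls are crossed one at a time. By convexity, $a$ survives on the whole segment. At some wall, $F$ changes from $a$ to another alternative $c$. By (F3), some type in $R$ prefers $a$ to $c$. This contradicts Lemma 5(iii) just beyond the wall.

By the two claims, any $\tilde\mu$ with $F(\tilde\mu)=a$ gives positive weight to a type in $\mathbb D_{ab}\setminus T_b$. So $\tilde\mu|_{\mathbb D_{ab}}$ eliminates $b$, and $(b,a)\in H$.

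Finally, suppose all the $q^*$ are positive. Then $T_c=\mathbb D$ for every $c$. Case A is impossible, and so is Case C, by Claim 1 with $Q=P^a$. In Case B, (3) gives $\mathbb D_{c'b}=\mathbb D_{ab}$. Hence $q^*(a,b)=1-\tau$ by (F2). ∎

Let $\Gamma$ be the digraph $H$ with the quotas $q^*$, and let $O$ denote its survivor sets. Clearly $O\supseteq O^*$.

*The survivor sets agree for generic partial $\nu$.* Let $a\notin O^*(\nu)$. Apply Lemma 6 to the zero distribution and to $\mu=\nu+(1-|\nu|)e_{P^a}$. Since $\mu(b,a)=\nu(b,a)<1$, we get $(b,a)\in H$ with $\nu(b,a)>q^*(b,a)$. So $a\notin O(\nu)$.

*Condition (S1).* Let $\nu$ be generic and partial, and let $a\in O(\nu)$ differ from $\max^PO(\nu)$. Apply Lemma 6 with $\mu=\nu+(1-|\nu|)e_P$. It gives a challenger $b\in O(\nu)$ with $\mu(b,a)>\nu(b,a)$, which means $b\,P\,a$. So $a$ is not a local peak.

*Condition (S2).* Let $a=F(\mu)$, and let $b$ be a challenger with $\mu(b,a)>0$. The distribution $\mu|_{\mathbb D_{ab}}$ is generic and partial. By the definition of $H$ and the agreement of the survivor sets, it eliminates $b$. So $F(\mu)$ is stable.

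This proves statement 2. Lemma 5(i) gives the convergence claim. ∎

### C Proofs of Theorem 3 and Corollaries 2 and 3

#### C.1 Statements 1 and 2 are equivalent

Assume statement 1, and let $\varepsilon$ be half the smallest quota. Fix $n$. Each $\nu_\kappa(S)$ in (2) is either a nonconstant affine function of $\eta$ or is identically 0 or 1. So all the $\nu_\kappa$ are generic for all but finitely many $\eta$. Choose such an $\eta<\varepsilon$, and take the SCF of B.1. If at least $(1-\varepsilon)n$ voters have peak $a$, then $\nu_\kappa(b,a)\le\eta+\varepsilon<q(b,a)$ for every challenger $b$. So $a$ survives, is stable, and is selected.

Conversely, suppose there are anonymous, $\varepsilon$-veto-free, strategy-proof rules for infinitely many $n$. Then $k_n(b,a)\ge\lfloor\varepsilon n\rfloor$, so all the $q^*$ are positive. The pairs with $q^*(b,a)+q^*(a,b)=1$ form a quota graph. By the last sentence of Lemma 6, the proofs in B.3 that the survivor sets agree and that (S1) holds apply to this graph. Condition (S2) holds because $F(\mu)$ survives.

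#### C.2 Statements 2 and 3 are equivalent

Give $\Delta$ its uniform probability measure, and let $\Delta^\lambda$ be the set of points with all coordinates at least $\lambda$. Let $f$ be a strategy-proof SCF, and draw the types $X_1,\dots,X_n$ independently from $\mu$. Let $\varphi_a(\mu)$ be the probability that $f$ selects $a$, let $I_i(\mu)$ be the probability that voter $i$ is pivotal, and put $I=\sum_iI_i$. The power of voter $i$ is $\int I_i$.

**Lemma 7.** $\int I\le K_0:=(m-1)(d-1)^2$.

*Proof.* Fix a type $Q$, and let $u(a)$ be the number of alternatives it ranks below $a$. For $P\neq Q$, the derivative of $\mathbb E_\mu u(f)$ in the direction $e_Q-e_P$ is
$$\sum_i\mathbb E_\mu\big[u(f(Q,X_{-i}))-u(f(P,X_{-i}))\big]\ \ge\ \sum_i\Pr\nolimits_\mu\big[f(Q,X_{-i})\ne f(P,X_{-i})\big],$$
by strategy-proofness. The left side has integral at most $m-1$ along each segment of $\Delta$ in that direction. Its average over $\Delta$ is therefore at most $(m-1)(d-1)$. Sum over $P\ne Q$. ∎

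If $f$ is anonymous, every voter thus has power at most $K_0/n$. If $f$ is also $\varepsilon$-veto-free, Markov's inequality gives $\varphi_a(\mu)\ge\frac12$ whenever $\mu_{P^a}\ge1-\varepsilon/2$. So the probability of each alternative is bounded below independently of $n$. Hence statement 2 implies statement 3.

For the converse we use the Kahn–Kalai–Linial theorem for product spaces (O'Donnell, 2014, Section 10.3), in the following qualitative form.

> **Fact.** For all $\lambda,v,K>0$ there is $\delta>0$ with the following property. Let $X_1,\dots,X_n$ be independent and identically distributed on a finite set, each point of which has probability at least $\lambda$. Let $h(X_1,\dots,X_n)\in\{0,1\}$ have variance at least $v$. If the probabilities that the coordinates are pivotal for $h$ sum to at most $K$, then one of them is at least $\delta$.

**Lemma 8.** *Along any sequence of strategy-proof SCFs whose largest power tends to zero, $\int\varphi_a(1-\varphi_a)\to0$ for each $a$.*

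*Proof.* Fix $\lambda>0$ and let $\mu\in\Delta^\lambda$. Voter $j\ne i$ can change whether $i$ is pivotal only if $j$ is pivotal for some report of $i$. This has probability at most $I_j(\mu)/\lambda$. So the derivative of $I_i$ in a direction $z$ with coordinate sum zero has absolute value at most $\|z\|_1I(\mu)/\lambda$.

Let $V$ be the set of such $z$ with $\|z\|_1\le r$, where $0<r\le\lambda$. For $\mu\in\Delta^{2\lambda}$ and $z\in V$,
$$I_i(\mu)\le I_i(\mu+z)+\frac r\lambda\int_0^1I(\mu+sz)\,ds.$$
Average over $z$, maximize over $i$, and integrate over $\mu$. By Lemma 7,
$$\int_{\Delta^{2\lambda}}\max_iI_i\ \le\ \frac{\max_i\int I_i}{\operatorname{vol}V}+\frac{rK_0}{\lambda},$$
where volume is normalized so that $\Delta$ has volume 1. Since $r$ is arbitrary, the left side tends to zero along the sequence.

Fix $v,K>0$, and apply the Fact to the indicator of $f=a$. If $\mu\in\Delta^{2\lambda}$ has $\varphi_a(1-\varphi_a)\ge v$, then $I(\mu)>K$ or $\max_iI_i(\mu)\ge\delta$. These $\mu$ have measure at most $K_0/K+o(1)$. Now let $K\to\infty$ and $\lambda,v\to0$. ∎

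Assume statement 3. Put $G_a=\{\mu:\varphi_a(\mu)>\frac12\}$ and $G=\bigcup_aG_a$. Outside $G$, some $\varphi_a$ lies in $[\frac1m,\frac12]$. By Lemma 8, the measure of $G$ tends to 1. Since $\int\varphi_a\ge\varepsilon$, the same lemma shows that eventually every $G_a$ has measure at least $\varepsilon/2$. Choose $\lambda>0$ so that $\Delta\setminus\Delta^\lambda$ has measure below $\varepsilon/2$. Then eventually every $G_a$ contains a point $\mu^a\in\Delta^\lambda$.

Suppose $\mu$ gives the types with peak $a$ total weight at least $1-\lambda$. Then $\mu_P\le\mu^a_P$ for every other type $P$. So a profile drawn from $\mu$ can be obtained from one drawn from $\mu^a$ by switching some voters to types with peak $a$. By (M),
$$\mu\in G_a.\tag{4}$$

Fix any $n$, and let $\eta=\lambda/2$. For $\rho\in\Delta$ and $|\kappa|=n$, put $\mu_\kappa=\eta\rho+(1-\eta)\kappa/n$. If $\rho$ is uniform, each $\mu_\kappa$ has density at most $\eta^{1-d}$. Far enough along the sequence, a union bound therefore gives a $\rho$ such that every $\mu_\kappa$ lies in $G$. Define $\hat f(\kappa)=a$ if $\mu_\kappa\in G_a$. This SCF is anonymous. By (4), it is a $(\lambda/2)$-veto-free rule.

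To check strategy-proofness, let $\kappa'=\kappa-e_P+e_Q$. Couple profiles $X$ and $X'$, drawn from $\mu_\kappa$ and $\mu_{\kappa'}$, so that they differ only by voters switching from $P$ to $Q$. By (M), $P$ always ranks $f(X)$ weakly above $f(X')$. The events $f(X)=\hat f(\kappa)$ and $f(X')=\hat f(\kappa')$ each have probability above $\frac12$, so they intersect. Hence $P$ ranks $\hat f(\kappa)$ weakly above $\hat f(\kappa')$. This proves statement 2, and Theorem 3. ∎

#### C.3 The corollaries

For Corollary 2, suppose the rules $f_n$ respect majorities. Then all the $q^*$ are at least $\frac12$, so the quota graph of C.1 has $q\equiv\frac12$. Conversely, given such a graph and any $n$, use the construction of C.1 with $\eta<1/(n+1)$. If more than $n/2$ voters have peak $a$, then $\nu_\kappa(b,a)<\frac12$ for all $b$, and $a$ is selected. ∎

For Corollary 3, the proofs above show that $E$ may be taken to have at most $2m^2$ elements. There are finitely many choices of $H$. For each, the existence of suitable $q$ and $E$ satisfying (S1) and (S2) is a first-order sentence about the ordered field of real numbers. Such sentences are decidable (Tarski, 1951). ∎

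### D Proof of Proposition 1

**The domain.** There are six *base* alternatives $(j,w)\in\mathbb Z_3\times\{0,1\}$. For each $j\in\mathbb Z_3$ there is also a *layer* of two alternatives $r_j^0,r_j^1$, with *shadows* $\sigma(r_j^0)=(j,0)$ and $\sigma(r_j^1)=(j+1,1)$.

The *product order at $(j,w)$* is the partial order on the base that compares coordinatewise, using $j\succ j+1\succ j+2$ and $w\succ1-w$. The domain consists of all linear orders that extend the product order at some base alternative, called the *location*, and are of one of two kinds.

- A *base type* ranks every layer alternative below its shadow.
- A *layer-$j$ type* has as its peak an alternative of layer $j$ whose shadow is the location. It ranks both alternatives of layer $j$ above their shadows, and all other layer alternatives below their shadows.

This domain is minimally rich.

**A rule when $3\nmid n$.** Choose $k$ with $3k\in\{n+1,n+2\}$. Call $j\in\mathbb Z_3$ *large* if at least $k$ locations have first coordinate $j$. Some $j$ is large, but not all are. Let $g_1$ be the unique large $j$ such that $j+1$ is not large. Let $g_2=1$ if at least $k$ locations have second coordinate 1, and $g_2=0$ otherwise. If all voters have types of the same layer, then $g=(g_1,g_2)$ is the shadow of an alternative in that layer, and we select that alternative. Otherwise we select $g$. This is an anonymous rule.

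Consider a voter whose first coordinate is $j$. If some report gives $g_1=j$, so does the truth. If the truth gives $g_1=j+2$, so does every report. Thus no lie improves $g_1$, and clearly none improves $g_2$. So the value $g'$ produced by a lie is weakly below the truthful $g$ in her product order.

She ranks the truthful outcome weakly above $g$. She ranks the outcome of a lie weakly below $g'$, unless it belongs to her own layer. In that exceptional case all other voters have types of her layer, so the truthful outcome belongs to it too. If the two outcomes differ, then $g$ is the better of the two shadows. It is therefore her location, and the truth gives her peak. So the rule is strategy-proof.

**No rule when $3\mid n$.** Replicating each voter $n/3$ times would give, by (M), an anonymous strategy-proof rule $f$ for three voters. Regard $f(P,Q,Q)$ as a strategy-proof rule for two players, the *single* and the *pair*. Each player does at least as well as the other's peak, since she can copy the other's report.

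Fix a layer $j$. Let the single report a type beginning $r_j^1,r_j^0$, and let the pair report a type beginning $r_j^0,r_j^1$. One of them, the *winner*, obtains her peak $u$. Let $U$ be her report, and let $v$ be the loser's peak. Call layer $j$ *light* if the single wins, and *heavy* otherwise.

*Claim. Suppose the winner reports a type with peak $\sigma(u)$. Suppose the loser reports a type that ranks above $\sigma(u)$ only base alternatives that dominate $\sigma(u)$ in the product order at $\sigma(v)$. Then the outcome is $\sigma(u)$.*

Let $V$ be a type with peak $v$ that ranks $u$ immediately above $\sigma(u)$. When $U$ meets $V$, the outcome is $u$ or $v$. It is not $v$, or the loser would have manipulated in the original contest. Let $U'$ be a base type beginning $\sigma(u),u$. When $U'$ meets $V$, the outcome is $\sigma(u)$ or $u$, since the winner could report $U$. So against $U'$, the loser cannot obtain anything that $V$ ranks above $u$. This includes all the dominating alternatives in the Claim. As the loser does at least as well as $\sigma(u)$, the outcome is $\sigma(u)$. By (M), $U'$ may be replaced by any type with the same peak. This proves the Claim.

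Let $Z_{j,w}$ be a base type beginning $(j,w),(j+1,w),(j+2,w)$. Let $W_{j,w}$ be a base type beginning $(j,w),(j,1-w)$. The Claim gives:

- If layer $j$ is light, a single with peak $(j+1,1)$ obtains it against $Z_{j,1}$ and against $W_{j+1,0}$.
- If layer $j$ is heavy, a pair with peak $(j,0)$ obtains it against $Z_{j+1,0}$ and against $W_{j,1}$.

If layer $j$ were light and layer $j+1$ heavy, $f(W_{j+1,1},W_{j+1,0},W_{j+1,0})$ would equal both $(j+1,1)$ and $(j+1,0)$. So all layers are light or all are heavy.

Suppose all are light. Write $Z_j=Z_{j,1}$, so that $f(Z_{j+1},Z_j,Z_j)=(j+1,1)$ for all $j$. At $(Z_0,Z_1,Z_2)$, the first voter can obtain $(2,1)$ by reporting $Z_1$. So the outcome is $(j,1)$ for some $j$. By (M), it is preserved when the voter of type $Z_{j+2}$ switches to $Z_j$. This gives $f(Z_{j+1},Z_j,Z_j)=(j,1)$, a contradiction.

Suppose all are heavy. Write $Z_j=Z_{j,0}$, so that $f(Z_{j+1},Z_j,Z_j)=(j,0)$ for all $j$. At $(Z_0,Z_1,Z_2)$, the voter of type $Z_j$ can obtain $(j+1,0)$ by reporting $Z_{j+1}$. So the outcome lies in $\{(j,0),(j+1,0)\}$ for every $j$, which is impossible. ∎
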